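\documentclass[11pt,oneside,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont,itemsep=3pt,topsep=3pt}
\numberwithin{equation}{section}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\E}{\mathcal E}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\cond}{\mathsf{if}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
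\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Finitary Monads Consistent with Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine which finitary monads on sets, or equivalently which
  equational theories, can be combined with general recursion. A theory is
  consistent with the untyped $\lambda$-calculus iff it is consistent with
  first-order recursive programs, iff it has a nontrivial model with
  nonexpansive operations on a nonexpansively contractible metric space. No
  class of posets, and hence no monad on $\Pos$, yields such a criterion. We
  also exhibit a consistent equation between pure $\lambda$-terms which has
  no nontrivial connected ordered model. This answers the consistency problem
  of Honsell and Plotkin; the equations used in an earlier published answer
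  turn out to be inconsistent.
\end{abstract}

\section{Introduction}\label{S:intro}

A principal reason for interpreting algebraic specifications in posets or
metric spaces, rather than in sets, is to give meaning to recursive
definitions. What can be specified over these categories is by now well
understood. Ad\'amek, Ford, Milius and Schr\"oder~\cite{AFMS21} presented all
finitary monads on the category $\Pos$ of posets by inequations in context.
They asked for a counterpart over the category $\Met$ of metric spaces, and
several have since been found~\cite{FMS21,Ada26}. In the present paper we
take up the question behind this change of base category. \emph{Which
specifications can be combined with recursion at all, and does either
category detect them?}

Let $\E$ be a set of equations, presenting a finitary monad on $\Set$. Adding
$\E$ to the untyped $\lambda$-calculus may cause all terms to be identified,
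even though $\E$ has nontrivial models. This happens for groups and for
Boolean algebras, but not for lattices or for surjective pairing. The
classical way to exclude a collapse is to find a nontrivial model of $\E$
with monotone operations on a poset with a least element, and then to apply
domain theory.

We prove that the exact condition is a metric one. Give products of metric
spaces the maximum metric, and call a space $X$ \emph{contractible} if there
is a nonexpansive homotopy $[0,1]\times X\to X$ from the identity to a
constant map. Our main result (Theorem~\ref{T:main}) states that the
following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\E$ is consistent with the untyped $\lambda\beta$-calculus;
\item $\E$ is consistent with first-order recursive programs using a
  conditional;
\item $\E$ has a nontrivial model with nonexpansive operations on a
  contractible metric space.
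\end{enumerate}
No assumption is made on the shape or number of the equations. The recursion
in (a) and (b) is unguarded, and (c) involves no completeness, compactness or
strict contraction.

The link between recursion and distance is the length of paths. If the
operations allow one to turn a long path from `true' to `false' into a path of
less than half the length, then one recursive program proves
$\text{true}=\text{false}$ (Section~\ref{S:rec}). If they do not, rescaled
path length is a metric as in~(c) (Section~\ref{S:contr}). Conversely, a
contraction lets us switch off a computation gradually, in $N$ stages. This
yields a structure in which $\E$ holds exactly and every $\beta$-step causes
an error of at most $1/N$. A derivation has only finitely many steps, so it
cannot identify two points at positive distance (Section~\ref{S:approx}).

\begin{example}\label{E:intro}
  Take constants $0,1$, a binary symbol $\delta$ and ternary symbols
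  $f_1,\dots,f_m$, and write $hx$ for $\delta(0,x)$. For $j\geq 0$ and
  $m\geq 1$ let $\E_{j,m}$ consist of the equations
  \begin{gather*}
    \delta(x,x)=0,\qquad f_1(0,x,y)=x,\qquad f_m(h^j1,x,y)=y,\\
    f_i(h^j1,x,y)=f_{i+1}(0,x,y)\qquad(1\leq i<m).
  \end{gather*}
  All these theories have two-element models. We shall see that $\E_{j,m}$ is
  consistent with the $\lambda$-calculus iff $m\geq 2^j$
  (Proposition~\ref{P:threshold}).
\end{example}

Posets admit no criterion of this kind (Section~\ref{S:pos}). Every
disconnected poset carries a model of a theory that is inconsistent with
recursion, while some consistent theory has no nontrivial model on a
connected poset. Thus a single monad on $\Met$ detects consistency with
recursion, and no monad on $\Pos$ does.

\paragraph{Related work}
The simply typed $\lambda$-calculus is conservative over every equational
theory~\cite{BT88}. For the untyped calculus, consistency is usually proved
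by domain theory~\cite{Sco72,SP82} or by rewriting, where equations with
repeated variables can destroy confluence~\cite{Klo80}. On the negative side,
Plotkin and Simpson proved that a Mal'cev operation is inconsistent with the
$\lambda$-calculus, and Plotkin and Selinger did the same for the identities
of $3$-permutability; see~\cite{Sel03}. Our Proposition~\ref{P:shortcut}
develops their idea of using the solution of a fixed-point equation as a
parameter of that equation. Its hypothesis is modelled on the relational
conditions of Hagemann and Mitschke~\cite{HM73}. We know of no earlier
necessary and sufficient condition comparable to~(c).

Algebras with nonexpansive operations are the quantitative algebras of
Mardare, Panangaden and Plotkin~\cite{MPP16}. Metric semantics of recursion
is normally based on Banach's theorem~\cite{AR89,MPP21}, which we do not use.
Quantitative $\lambda$-theories are studied in~\cite{DHLP22}. The stages in
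Section~\ref{S:approx} are adapted from the indexed terms of
Hyland~\cite{Hyl76} and Wadsworth~\cite{Wad76}, and the relation defined
there is stratified as in step-indexed models~\cite{AM01}. The new ingredient
is that truncation to a least element is replaced by a slow homotopy.

Honsell and Plotkin~\cite{HP09} asked whether every equation consistent with
the $\lambda$-calculus has a Scott model or, more generally, a nontrivial
ordered model with a least element. Salibra~\cite{Sal03} had shown that some
$\lambda$-theories are not the \emph{exact} theory of such a model, and we
use his observation on the equation $\delta(x,x)=0$. Carraro and
Salibra~\cite{CS13} published a negative answer to the question, based on the
assertion that the subtractive equations are consistent. That assertion is
incorrect: Example~\ref{E:subtractive} gives a short direct derivation of a
contradiction. Corollary~\ref{C:HP} proves that the answer is nevertheless
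negative, even for connected orders.

\section{Equational Theories with Recursion}\label{S:rec}

Throughout, $\Sigma$ is a one-sorted finitary signature and $\E$ is a set of
equations between $\Sigma$-terms. An algebra is \emph{nontrivial} if it has
at least two elements. We compare three ways of adding recursion to $\E$,
following~\cite{Bar84} for the $\lambda$-calculus.

\begin{definition}
  The \emph{$\lambda$-terms over $\Sigma$} are given, up to renaming of bound
  variables, by
  \[
    M ::= x \mid MM \mid \lambda x.M \mid \sigma(M,\dots,M)
    \qquad(\sigma\in\Sigma).
  \]
  Terms without symbols of $\Sigma$ are \emph{pure}. We denote by $\lambda\E$
  the least congruence, with respect to all term formers including
  abstraction, which contains the equations $(\lambda x.M)P=M[P/x]$ and all
  instances of $\E$ by $\lambda$-terms. We call $\E$ \emph{consistent with
  the $\lambda$-calculus} if $\lambda\E$ does not identify two distinct
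  variables.
\end{definition}

\begin{definition}
  A \emph{combinatory model} of $\E$ is a model $A$ together with a
  combinatory algebra structure on the same set in which every operation is
  representable: for each $\sigma\in\Sigma$ there is $s\in A$ with
  $\sigma_A(x_1,\dots,x_n)=s\,x_1\cdots x_n$ for all $x_1,\dots,x_n\in A$.
\end{definition}

\begin{definition}
  We obtain $\Sigma^+$ and $\E^+$ by adding new constants $\true,\false$, a
  new ternary symbol $\cond$, and the equations
  \[
    \cond(\true,x,y)=x\qquad\text{and}\qquad\cond(\false,x,y)=y.
  \]
  A \emph{recursive program} consists of finitely many new operation symbols
  $F_1,\dots,F_r$, possibly nullary, with one equation
  $F_i(x_1,\dots,x_{n_i})=t_i$ for each of them. Here $t_i$ is a term in the
  distinct variables $x_1,\dots,x_{n_i}$ over
  $\Sigma^+\cup\{F_1,\dots,F_r\}$. We call $\E$ \emph{consistent with
  recursive programs} if $\E^+\cup\mathcal P$ has a nontrivial model for
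  every recursive program $\mathcal P$.
\end{definition}

\begin{proposition}\label{P:easy}
  If $\E$ is consistent with the $\lambda$-calculus, then it has a nontrivial
  combinatory model. If it has a nontrivial combinatory model, then it is
  consistent with recursive programs.
\end{proposition}
\begin{proof}
  For the first claim take all $\lambda$-terms modulo $\lambda\E$. The
  operation $\sigma$ is represented by $\lambda\vec x.\sigma(\vec x)$.

  For the second, put $\true=\mathsf K$, $\false=\mathsf{KI}$ and
  $\cond(b,x,y)=bxy$. Given a recursive program, let $t_i'$ result from $t_i$
  by replacing each $F_j(\vec u)$ with $z_jz_1\cdots z_r\vec u$, for new
  variables $z_1,\dots,z_r$. By combinatory completeness there are elements
  $w_i$ satisfying $w_iz_1\cdots z_r\vec x=t_i'$ identically. The operations
  $F_i(\vec x)=w_iw_1\cdots w_r\vec x$ then satisfy the program.
\end{proof}

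We now isolate an obstruction, which will turn out to be the only one.

\begin{definition}\label{D:shortcut}
  For $L\geq 1$ let $G_L$ be the free model of $\E^+$ on generators
  $a_1,\dots,a_{L-1}$, and put $a_0=\true$ and $a_L=\false$. Let $R_L$ be the
  subalgebra of $G_L\times G_L$ generated by all pairs $(a_i,a_j)$ with
  $|i-j|\leq 1$. It is a reflexive and symmetric relation. We say that $\E$
  has a \emph{shortcut} if, for some $n\geq 1$, the pair $(\true,\false)$
  lies in the $n$-fold relational composite of $R_{2n+1}$.
\end{definition}

\begin{example}
  A Mal'cev operation, i.e.\ one with $p(x,y,y)=x$ and $p(x,x,y)=y$, gives a
  shortcut with $n=1$. Indeed, $R_3$ relates $\true=p(p(a_0,a_1,a_1),a_2,a_2)$
  to $p(p(a_1,a_1,a_2),a_2,a_3)=\false$.
\end{example}

\begin{proposition}\label{P:shortcut}
  A theory with a shortcut is not consistent with recursive programs.
\end{proposition}
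\begin{proof}
  We write a program which makes the $n$ steps of the short path reappear as
  every second step of the long one.
  \begin{enumerate}
  \item Let $n$ witness the shortcut, put $L=2n+1$, and consider the
    $L$-tuples
    \[
      a^-=(a_0,\dots,a_{2n})\qquad\text{and}\qquad a^+=(a_1,\dots,a_{2n+1}).
    \]
    The generators of $R_L$ are the pairs $(a_j,a_{j+1})$, $(a_{j+1},a_j)$
    and $(a_j,a_j)$. Hence every element of $R_L$ has the form
    $\bigl(t(a^-,a^+),t(a^+,a^-)\bigr)$, where $t$ is a $\Sigma^+$-term in
    $2L$ variables which may also contain $a_1,\dots,a_{2n}$ as constants. So
    there are such terms $t_1,\dots,t_n$ with
    \begin{equation}\label{eq:short}
      \begin{gathered}
        \true=t_1(a^-,a^+),\qquad t_n(a^+,a^-)=\false,\\
        t_i(a^+,a^-)=t_{i+1}(a^-,a^+)\qquad(1\leq i<n).
      \end{gathered}
    \end{equation}
    Since $G_L$ is free, these equations hold in every model of $\E^+$ for
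    all values of $a_1,\dots,a_{2n}$.

  \item For tuples $x=(x_0,\dots,x_n)$ and $s=(s_1,\dots,s_n)$ write
    \[
      x*s=(x_0,s_1,x_1,\dots,s_n,x_n).
    \]
    Put $e=(a_0,a_2,\dots,a_{2n})$ and $o=(a_1,a_3,\dots,a_{2n+1})$. Our
    program has the nullary symbols $a_1,\dots,a_{2n}$ and symbols
    $S_1,\dots,S_n$ of arity $2n+2$. Writing $S$ for $(S_1,\dots,S_n)$, its
    equations are, for $1\leq i\leq n$,
    \begin{gather}
      S_i(x,y)=t_i\bigl(x*S(x,y),\;y*S(y,x)\bigr),\label{eq:prog1}\\
      a_{2i-1}=S_i(e,o),\qquad a_{2i}=S_i(o,e).\label{eq:prog2}
    \end{gather}

  \item Consider any model of $\E^+$ and this program. By~\eqref{eq:prog2} we
    have $e*S(e,o)=a^-$ and $o*S(o,e)=a^+$. Thus~\eqref{eq:prog1} yields
    \[
      a_{2i-1}=t_i(a^-,a^+)\qquad\text{and}\qquad a_{2i}=t_i(a^+,a^-).
    \]
    Now~\eqref{eq:short} says that $a_{2i}=a_{2i+1}$ for $0\leq i\leq n$,
    that is, $e=o$. Using~\eqref{eq:prog2} again we get $a_{2i-1}=a_{2i}$ for
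    $1\leq i\leq n$. Therefore $\true=a_0=a_1=\dots=a_L=\false$, and the
    equations for $\cond$ show that the model is trivial.\qedhere
  \end{enumerate}
\end{proof}

\section{Contractible Algebras}\label{S:contr}

We denote by $\Met$ the category of metric spaces, with distance $\infty$
allowed, and nonexpansive maps. Its finite products carry the maximum metric.
Real intervals have their usual metric.

\begin{definition}
  A \emph{quantitative model} of $\E$ is a model $A$ equipped with a metric
  for which all operations $\sigma_A\colon A^n\to A$ are nonexpansive. It is
  \emph{contractible} if there are maps $c_t\colon A\to A$ for $t\in[0,1]$
  such that $c_0$ is the identity, $c_1$ is constant, and
  \[
    d(c_s(x),c_t(y))\leq\max\{|s-t|,\,d(x,y)\}.
  \]
  The maps $c_t$ need not be homomorphisms, so contractibility is a property
  of the underlying space alone.
\end{definition}

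\begin{example}\label{E:contr}
  \begin{enumerate}
  \item The interval $[0,1]$ is contractible by $c_t(x)=\min\{x,1-t\}$. With
    $\min$ and $\max$ it is a quantitative model of the theory of
    distributive lattices.
  \item The space $[0,1]^{\mathbb N}$ with the supremum metric is
    contractible coordinatewise. It is isometric to its own square, and so is
    a quantitative model of surjective pairing.
  \item\label{E:contr:3} The interval $[-1,1]$ is contractible by
    $c_t(x)=\max\{t-1,\min\{x,1-t\}\}$. All operations $\sum_i\alpha_ix_i$
    with real coefficients and $\sum_i|\alpha_i|\leq 1$ are nonexpansive on
    it.
  \end{enumerate}
\end{example}

\begin{proposition}\label{P:metric}
  If $\E$ has no shortcut, then $\E^+$ has a nontrivial quantitative model
  $A$ with a nonexpansive path $\gamma\colon[0,1]\to A$ from $\true$ to
  $\false$. This model is contractible.
\end{proposition}
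\begin{proof}
  \begin{enumerate}
  \item Let $G$ be the free model of $\E^+$ on generators $\gamma_t$ for
    $0<t<1$, and put $\gamma_0=\true$ and $\gamma_1=\false$. For $L\geq 1$
    let $Q_L$ be the subalgebra of $G\times G$ generated by all
    $(\gamma_s,\gamma_t)$ with $|s-t|\leq 1/L$. It is reflexive and
    symmetric. Let $d_L(x,y)$ be the least number of $Q_L$-steps leading from
    $x$ to $y$. The sequence $\cond(\gamma_{i/L},x,y)$, $0\leq i\leq L$,
    shows that $d_L(x,y)\leq L$.

    By reflexivity, finitely many $Q_L$-paths can be padded to a common
    length. Applying an operation to them stepwise gives a $Q_L$-path again.
    Hence all operations of $\Sigma^+$ are nonexpansive for $d_L$. Since
    $\limsup$ is subadditive and commutes with finite maxima,
    \[
      d(x,y)=\limsup_{L\to\infty}\frac{d_L(x,y)}{L}
    \]
    is a pseudometric for which all operations are nonexpansive. From
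    $d_L(\gamma_s,\gamma_t)\leq\lceil L|s-t|\rceil$ we get
    $d(\gamma_s,\gamma_t)\leq|s-t|$.

  \item Let $L=2n+1$ with $n\geq 1$. The homomorphism $G\to G_L$ given by
    $\gamma_t\mapsto a_{\lfloor Lt\rfloor}$ maps $Q_L$ into $R_L$; note that
    this formula is also correct for $t=0,1$. As there is no shortcut,
    $d_L(\true,\false)\geq n+1$. It follows that $d(\true,\false)\geq 1/2$.

  \item The relation $d(x,y)=0$ is a congruence, because the operations are
    nonexpansive. The quotient $A$ of $G$ by it is the desired model. It is
    contractible by $c_t(x)=\cond(\gamma_t,x,\true)$.\qedhere
  \end{enumerate}
\end{proof}

\section{Approximate Models of the \texorpdfstring{$\lambda$}{Lambda}-Calculus}
\label{S:approx}

We now pass from contractible models back to the $\lambda$-calculus. For the
application to pure terms it is useful to let the contraction depend on a
parameter.

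\begin{definition}\label{D:deform}
  A \emph{deformation} of a metric space is a family of binary operations
  $c_t$, $t\in[0,1]$, such that
  \begin{gather*}
    c_0(x,y)=x,\qquad c_1(x,y)=c_1(x',y),\\
    d(c_s(x,y),c_t(x',y'))\leq\max\{|s-t|,\,d(x,x'),\,d(y,y')\}.
  \end{gather*}
  It is \emph{idempotent} if $c_t(x,x)=x$ for all $t$ and $x$.
\end{definition}

\begin{example}\label{E:deform}
  Every contractible space has the deformation $c_t(x,y)=c_t(x)$. The
  interval $[0,1]$ has the idempotent deformation
  \[
    c_t(x,y)=\max\bigl\{\min\{x,1-t\},\,\min\{y,t\},\,\min\{x,y\}\bigr\},
  \]
  which also satisfies $c_1(x,y)=y$.
\end{example}

\begin{notation}\label{N:setup}
  We fix a nonempty quantitative model $A$ of $\E$ with a deformation, and
  regard it as an algebra for the signature
  $\Sigma'=\Sigma\sqcup\{c_t\mid t\in[0,1]\}$. In this section
  `homomorphism' refers to $\Sigma'$, and $FX$ denotes the free algebra on a
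  set $X$ in the variety generated by the $\Sigma'$-algebra $A$. Thus $FX$
  satisfies $\E$ and every other equation true in~$A$.

  We also fix a sequence $\sigma_0,\sigma_1,\dots$ of symbols of $\Sigma$,
  with repetitions allowed. (If $\Sigma$ is empty, first add a unary symbol
  and interpret it as the identity.) Finally we fix an integer $N\geq 1$ and
  the set of \emph{atoms}
  \[
    Z=A\sqcup\{\kappa_0,\kappa_1,\kappa_2,\dots\}.
  \]
\end{notation}

\begin{definition}\label{D:U}
  \begin{enumerate}
  \item We define sets $B_a$ and algebras $U_a$ by downward recursion on
    $a=N,\dots,0$. The set $B_a$ of \emph{functions of age $a$} consists of
    all families $f=(f_b)_{a\leq b<N}$ of arbitrary maps
    $f_b\colon U_{b+1}\to U_{b+1}$, and
    \[
      U_a=F(Z\sqcup B_a\sqcup\dots\sqcup B_N).
    \]
    In particular, $B_N$ is a singleton. The inclusions between the
    generating sets are split monomorphisms, so we may regard
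    $U_N\subseteq\dots\subseteq U_0$ as subalgebras of $U=U_0$.

  \item For $0\leq b\leq N$, \emph{ageing} is the homomorphism
    $(-)^{(b)}\colon U\to U_b$ which fixes all atoms and sends $f\in B_a$ to
    its subfamily in $B_{\max\{a,b\}}$. Note that $u^{(0)}=u$.

  \item The \emph{abstraction} of an arbitrary map $g\colon U\to U$ is the
    element $\Lambda g\in B_0$ given by
    \[
      (\Lambda g)_b(u)=g(u)^{(b+1)}.
    \]
    For an $n$-ary symbol $\sigma\in\Sigma$ we put
    $\widehat\sigma=\Lambda(u_1\mapsto\cdots\Lambda(u_n\mapsto
    \sigma(u_1,\dots,u_n))\cdots)$.

  \item For each atom $z$ we define an endomorphism $r_z$ of $U$ on
    generators. If $z\in A$, it sends all generators to $z$. If $z=\kappa_j$,
    it sends all functions to $\kappa_{j+1}$ and all atoms to
    $\widehat{\sigma_j}$. (This particular choice matters only for
    Theorem~\ref{T:cons}\ref{T:cons:2}.)

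  \item For $v\in U$, \emph{application} to $v$ is the endomorphism
    $(-)\cdot v$ of $U$ given on generators by
    \begin{align*}
      z\cdot v&=r_z(v) &&\text{for $z\in Z$},\\
      f\cdot v&=c_{a/N}\bigl(f_a(v^{(a+1)}),\,\kappa_0\bigr)
        &&\text{for $f\in B_a$, $a<N$},\\
      f\cdot v&=c_1(\kappa_0,\kappa_0) &&\text{for $f\in B_N$}.
    \end{align*}
  \end{enumerate}
\end{definition}

Since $c_0$ is the first projection, the $\beta$-rule holds up to ageing:
\begin{equation}\label{eq:beta}
  (\Lambda g)\cdot v=g(v^{(1)})^{(1)}.
\end{equation}
We control the resulting error by a relation which says that two elements
differ only in that their ages are shifted by at most one.

\begin{remark}\label{R:stable}
  Call a binary relation $\sim$ on a $\Sigma'$-algebra \emph{stable} if it is
  preserved by all operations of $\Sigma$ and
  \[
    u\sim u',\quad v\sim v',\quad |s-t|\leq 1/N
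    \qquad\text{imply}\qquad c_s(u,v)\sim c_t(u',v').
  \]
  For example, the relation $d(x,y)\leq 1/N$ on $A$ is stable. If $g,g'$ are
  parallel homomorphisms and $\sim$ is stable on their codomain, then
  $\{(u,v)\mid g(u)\sim g'(v)\}$ is stable on their domain. So, to show that
  $g\times g'$ maps the least stable relation containing certain pairs into
  $\sim$, it suffices to check those pairs.
\end{remark}

\begin{definition}\label{D:sim}
  By downward recursion on $a$, let $\sim_a$ be the least stable relation on
  $U_a$ containing the pairs $(z,z)$ for $z\in Z$ and all matching pairs
  $(f,g)\in B_p\times B_q$ with $p,q\geq a$. Here $(f,g)$ is \emph{matching}
  if $|p-q|\leq 1$ and the following holds. Whenever $p\leq b<N$,
  $q\leq b'<N$ and $|b-b'|\leq 1$, then for $m=\min\{b,b'\}+1$ and all
  $u\in U_{b+1}$, $v\in U_{b'+1}$,
  \[
    u\sim_m v\qquad\text{implies}\qquad f_b(u)\sim_m g_{b'}(v).
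  \]
  We write $\sim$ for $\sim_0$.
\end{definition}

The recursion is well founded because $m>a$. Whether a pair is matching does
not depend on $a$. Hence ${\sim_m}\subseteq{\sim_a}$ for $m\geq a$.

\begin{lemma}\label{L:sim}
  \begin{enumerate}
  \item\label{L:refl} Every $w\in U_N$ satisfies $w\sim w$.
  \item\label{L:age} If $u\sim v$ and $|b-b'|\leq 1$, then
    $u^{(b)}\sim_{\min\{b,b'\}}v^{(b')}$.
  \item\label{L:abs} If $g,g'\colon U\to U$ are maps such that $u\sim v$
    implies $g(u)\sim g'(v)$, then $\Lambda g\sim\Lambda g'$.
  \item\label{L:app} If $u\sim u'$ and $v\sim v'$, then
    $u\cdot v\sim u'\cdot v'$.
  \item\label{L:ev} Let $\ev\colon U\to A$ be a homomorphism which fixes the
    atoms in $A$ and is constant on all other generators. Then $u\sim v$
    implies $d(\ev(u),\ev(v))\leq 1/N$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \begin{enumerate}
  \item The unique $f\in B_N$ matches itself vacuously. Thus the subalgebra
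    $\{w\mid w\sim w\}$ contains all generators of $U_N$.

  \item By Remark~\ref{R:stable} we need only consider generating pairs, and
    atoms are fixed by ageing. Let $(f,g)\in B_p\times B_q$ be matching. The
    ages $\max\{p,b\}$ and $\max\{q,b'\}$ of $f^{(b)}$ and $g^{(b')}$ differ
    by at most one, and both are at least $\min\{b,b'\}$. The implications
    required of this pair are among those required of $(f,g)$. So it is
    matching.

  \item Let $b,b',m,u,v$ be as in Definition~\ref{D:sim}, with $p=q=0$ and
    $u\sim_m v$. Then $u\sim v$, whence $g(u)\sim g'(v)$. By~\ref{L:age} we
    obtain $g(u)^{(b+1)}\sim_m g'(v)^{(b'+1)}$. So $(\Lambda g,\Lambda g')$
    is matching.

  \item Fix $v\sim v'$. We apply Remark~\ref{R:stable} to the homomorphisms
    $(-)\cdot v$ and $(-)\cdot v'$.

    For a pair $(z,z)$ we need $r_z(v)\sim r_z(v')$. Stability and repeated
    use of~\ref{L:abs} give $\widehat\sigma\sim\widehat\sigma$ for all
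    $\sigma\in\Sigma$. Hence $r_z\times r_z$ maps every generating pair into
    $\sim$, and so it preserves $\sim$, again by Remark~\ref{R:stable}.

    Now let $(f,g)\in B_p\times B_q$ be matching. If $p,q<N$, put
    $m=\min\{p,q\}+1$. By~\ref{L:age} we have $v^{(p+1)}\sim_m(v')^{(q+1)}$,
    and therefore $f_p(v^{(p+1)})\sim g_q((v')^{(q+1)})$. Since
    $|p/N-q/N|\leq 1/N$, stability gives $f\cdot v\sim g\cdot v'$.

    If $p=q=N$, both sides equal $c_1(\kappa_0,\kappa_0)$ and we
    use~\ref{L:refl}. If $p=N-1$ and $q=N$, then $w=f_p(v^{(N)})$ lies in
    $U_N$. By~\ref{L:refl}, and since $c_1$ ignores its first argument,
    \[
      f\cdot v=c_{(N-1)/N}(w,\kappa_0)\sim c_1(w,\kappa_0)
      =c_1(\kappa_0,\kappa_0)=g\cdot v'.
    \]
    The remaining case is symmetric.

  \item The two components of each generating pair have the same image under
    $\ev$. Apply Remark~\ref{R:stable}.\qedhere
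  \end{enumerate}
\end{proof}

\begin{notation}
  For an environment $\rho$, i.e.\ a map from variables to $U$, we interpret
  $\lambda$-terms by
  \begin{align*}
    \sem{x}\rho&=\rho(x), &
    \sem{\sigma(M_1,\dots,M_n)}\rho&=\sigma(\sem{M_1}\rho,\dots,\sem{M_n}\rho),\\
    \sem{MP}\rho&=\sem{M}\rho\cdot\sem{P}\rho, &
    \sem{\lambda x.M}\rho&=\Lambda\bigl(u\mapsto\sem{M}\rho[x:=u]\bigr).
  \end{align*}
  The usual structural induction shows that this respects renaming of bound
  variables and that $\sem{M[P/x]}\rho=\sem{M}\rho[x:=\sem{P}\rho]$. We write
  $M\asymp M'$ if $\sem{M}\rho\sim\sem{M'}\rho'$ whenever $\rho\sim\rho'$
  holds pointwise.
\end{notation}

\begin{lemma}\label{L:beta}
  If $M'$ is obtained from $M$ by contracting one $\beta$-redex, then
  $M\asymp M'$.
\end{lemma}
\begin{proof}
  We have $x\asymp x$ for all variables. The relation $\asymp$ is preserved
  by the symbols of $\Sigma$ due to stability, and by abstraction and
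  application due to Lemma~\ref{L:sim}\ref{L:abs} and~\ref{L:app}. In
  particular it is reflexive, and it remains to prove
  $(\lambda x.M)P\asymp M[P/x]$.

  Let $\rho\sim\rho'$, $v=\sem{P}\rho$ and $v'=\sem{P}\rho'$. Then
  $v\sim v'$, and Lemma~\ref{L:sim}\ref{L:age} with $b=1$, $b'=0$ gives
  $v^{(1)}\sim v'$. From $M\asymp M$ we get
  $\sem{M}\rho[x:=v^{(1)}]\sim\sem{M}\rho'[x:=v']$. Ageing the left-hand side
  once more and using~\eqref{eq:beta}, we conclude
  \[
    \sem{(\lambda x.M)P}\rho=\bigl(\sem{M}\rho[x:=v^{(1)}]\bigr)^{(1)}
    \sim\sem{M}\rho'[x:=v']=\sem{M[P/x]}\rho'.\qedhere
  \]
\end{proof}

Recall the terms $\mathsf I=\lambda x.x$ and
$\Omega=(\lambda x.xx)(\lambda x.xx)$. We denote by $\Omega_j$ the pure closed
term $\Omega\,\mathsf I\cdots\mathsf I\,\Omega$ with $j$ copies of $\mathsf I$.

\begin{theorem}\label{T:cons}
  Let $A$ be a nonempty quantitative model of $\E$ with a deformation.
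  \begin{enumerate}
  \item\label{T:cons:1} Every equation between $\Sigma$-terms which is
    derivable in $\lambda\E$ holds in $A$. This remains true if the equations
    $\sigma(M_1,\dots,M_n)P=\sigma(M_1P,\dots,M_nP)$ are added to
    $\lambda\E$.
  \item\label{T:cons:2} If the deformation is idempotent, one may moreover
    add all the equations $\Omega_j=\lambda\vec x.\sigma_j(\vec x)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  \begin{enumerate}
  \item Call an equation \emph{exact} if, for every $N$, its two sides have
    the same interpretation in all environments. Exact equations form a
    congruence. They include all instances of $\E$, since $U$ is a model of
    $\E$, and the additional equations, since $(-)\cdot v$ is a homomorphism.

    Let $s=t$ be a derivable equation between $\Sigma$-terms. Then there is a
    sequence $s=M_0,M_1,\dots,M_k=t$ in which consecutive terms are related
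    by an exact equation or by one $\beta$-step in either direction. Let
    $\rho$ be an environment with values in $A\subseteq Z$, so that
    $\rho\sim\rho$. By Lemma~\ref{L:beta} and Lemma~\ref{L:sim}\ref{L:ev},
    consecutive points $\ev(\sem{M_i}\rho)$ have distance at most $1/N$. The
    first and last of them are the values $s_A(\rho)$ and $t_A(\rho)$ of $s$
    and $t$ in $A$. Hence
    \[
      d(s_A(\rho),t_A(\rho))\leq k/N.
    \]
    Neither $k$ nor the left-hand side depends on $N$. Since $N$ was
    arbitrary, $s_A(\rho)=t_A(\rho)$.

  \item It suffices to show that these equations are exact. The term
    $\lambda x.xx$ denotes $w=\Lambda(u\mapsto u\cdot u)$. We prove
    $w^{(a)}\cdot w^{(a)}=\kappa_0$ by downward induction on $a$. For $a=N$
    the left-hand side is $c_1(\kappa_0,\kappa_0)=\kappa_0$. For $a<N$ it is
    \[
      c_{a/N}\bigl((w^{(a+1)}\cdot w^{(a+1)})^{(a+1)},\,\kappa_0\bigr)
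      =c_{a/N}(\kappa_0,\kappa_0)=\kappa_0.
    \]
    So $\Omega$ denotes $\kappa_0$. As $\mathsf I$ denotes an element of
    $B_0$, the term $\Omega\,\mathsf I\cdots\mathsf I$ with $j$ copies of
    $\mathsf I$ denotes $\kappa_j$. Thus $\Omega_j$ denotes
    $\kappa_j\cdot\kappa_0=\widehat{\sigma_j}$, as does
    $\lambda\vec x.\sigma_j(\vec x)$.\qedhere
  \end{enumerate}
\end{proof}

\begin{theorem}\label{T:main}
  For every set $\E$ of equations over a finitary signature the following are
  equivalent:
  \begin{enumerate}
  \item $\E$ is consistent with the $\lambda$-calculus;
  \item $\E$ has a nontrivial combinatory model;
  \item $\E$ is consistent with recursive programs;
  \item $\E$ has no shortcut;
  \item\label{T:main:5} $\E$ has a nontrivial contractible quantitative
    model.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Proposition~\ref{P:easy} gives (1)$\Rightarrow$(2)$\Rightarrow$(3),
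  Proposition~\ref{P:shortcut} gives (3)$\Rightarrow$(4), and
  Proposition~\ref{P:metric} gives (4)$\Rightarrow$(5). A model as in (5) has
  a deformation and does not satisfy $x=y$. So (5)$\Rightarrow$(1) follows
  from Theorem~\ref{T:cons}.
\end{proof}

All term operations of a quantitative model are nonexpansive. Hence
condition~\ref{T:main:5} depends only on the finitary monad presented by
$\E$. We call the theory, or the monad, \emph{consistent with recursion} if
the five conditions hold.

\begin{corollary}\label{C:pure}
  Let $\Sigma$ be countable, and let $\E$ have a quantitative model on the
  interval $[0,1]$. Then the symbols of $\Sigma$ can be replaced by pure
  closed terms in such a way that $\E$ generates a consistent
  $\lambda$-theory.
\end{corollary}

\noindent Indeed, let $\sigma_0,\sigma_1,\dots$ enumerate $\Sigma$, choose an
index $j$ for each symbol, and replace $\sigma_j(M_1,\dots,M_n)$ by
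$\Omega_jM_1\cdots M_n$. By Example~\ref{E:deform},
Theorem~\ref{T:cons}\ref{T:cons:2} applies. The theory described there
derives the translated equations and does not derive $x=y$. The idea of
building the desired value of $\Omega$ into a model goes back to Baeten and
Boerboom~\cite{BB79}.

\begin{example}
  The untyped $\lambda$-calculus with arbitrary real linear combinations of
  terms is inconsistent~\cite{Vau09}. If only combinations with
  $\sum_i|\alpha_i|\leq 1$ are allowed, then by
  Example~\ref{E:contr}\ref{E:contr:3} we may impose all their valid laws,
  including the cancellation law $\frac12x-\frac12x=0$, together with
  linearity of application in the function. Two such combinations of distinct
  variables are then provably equal only if their coefficients agree.
\end{example}

\section{Monads on Metric Spaces and on Posets}\label{S:pos}

We first use the criterion to decide some concrete theories, and then compare
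the two base categories.

\begin{notation}
  For points $x,y$ of a contractible space let $\ell(x,y)$ be the infimum of
  all real $L\geq0$ for which there is a nonexpansive path from $x$ to $y$
  with domain $[0,L]$. We have $d(x,y)\leq\ell(x,y)\leq 2$, and $\ell$
  satisfies the triangle inequality. If $g$ is a nonexpansive binary
  operation such that $g(x,x)=z$ for all $x$, then
  \begin{equation}\label{eq:half}
    \ell(z,g(x,y))\leq\tfrac12\,\ell(x,y).
  \end{equation}
  Indeed, a path $p$ on $[0,L]$ yields the path
  $t\mapsto g(p(L/2-t),p(L/2+t))$ on $[0,L/2]$.
\end{notation}

\begin{proposition}\label{P:threshold}
  The theory $\E_{j,m}$ of Example~\ref{E:intro} is consistent with recursion
  iff $m\geq 2^j$.
\end{proposition}
\begin{proof}
  Using the deformation of $[0,1]$ from Example~\ref{E:deform}, put
  \[
    \delta(x,y)=\tfrac12|x-y|
    \qquad\text{and}\qquad
    f_i(z,x,y)=c_{\min\{1,\,(i-1+2^jz)/m\}}(x,y),
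  \]
  and let the constants $0$ and $1$ denote themselves. Then $h^j1=2^{-j}$,
  and all equations of $\E_{j,m}$ hold. If $m\geq 2^j$, all operations are
  nonexpansive.

  Conversely, consider any contractible quantitative model.
  By~\eqref{eq:half} we have $\ell(0,h^j1)\leq 2^{-j}\ell(0,1)$. The images
  of a path from $0$ to $h^j1$ under the $m$ maps $f_i(-,x,y)$ concatenate to
  a path from $x$ to $y$. Hence $\ell(x,y)\leq m2^{-j}\ell(0,1)$ for all
  $x,y$. If $m<2^j$, this gives first $\ell(0,1)=0$ and then $x=y$.
\end{proof}

\begin{remark}
  For $m=2^j-1$, $j\geq 1$, the operations displayed above have Lipschitz
  constant at most $2^j/(2^j-1)$. So in Theorem~\ref{T:main} nonexpansive
  operations cannot be replaced by $(1+\varepsilon)$-Lipschitz ones for any
  $\varepsilon>0$, even on the space $[0,1]$.
\end{remark}

\begin{example}\label{E:subtractive}
  The \emph{subtractive equations} $s(x,x)=0$ and $s(x,0)=x$ are not
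  consistent with recursion, since~\eqref{eq:half} gives
  $\ell(0,x)\leq\frac12\ell(0,x)$. As this contradicts a claim
  of~\cite{CS13}, we add a direct derivation. Let $\mathsf Y$ be a
  fixed-point combinator, and choose terms $P,Q$ with
  \[
    P=\mathsf Y\bigl(\lambda z.\,s(x,s(P,z))\bigr)
    \qquad\text{and}\qquad
    Q=\mathsf Y\bigl(\lambda z.\,s(x,s(x,s(z,Q)))\bigr).
  \]
  Unfolding once, we get $P=s(x,s(P,P))=x$ and
  $Q=s(x,s(x,s(Q,Q)))=s(x,x)=0$. Substituting these values back yields
  \[
    x=P=\mathsf Y\bigl(\lambda z.\,s(x,s(x,z))\bigr)
    =\mathsf Y\bigl(\lambda z.\,s(x,s(x,s(z,0)))\bigr)=Q=0.
  \]
  The same derivation applies when $s$ and $0$ are replaced by arbitrary
  closed $\lambda$-terms.
\end{example}

As in~\cite{AFMS21}, an algebra on a poset is \emph{coherent} if its
operations are monotone. A poset is \emph{connected} if any two elements are
joined by a finite sequence in which consecutive elements are comparable.
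Every poset with a least element is connected.

\begin{definition}
  The theory $\E_*$ extends $\E_{1,2}$ by two binary symbols
  $\varphi_1,\varphi_2$ and the equations
  \[
    \varphi_1(x,0)=h^2x,\qquad
    \varphi_1(x,h^2x)=\varphi_2(x,0),\qquad
    \varphi_2(x,h^2x)=hx.
  \]
\end{definition}

\begin{proposition}\label{P:star}
  The theory $\E_*$ has a quantitative model on $[0,1]$, but it has no
  nontrivial coherent model on a connected poset.
\end{proposition}
\begin{proof}
  \begin{enumerate}
  \item In the model of $\E_{1,2}$ from Proposition~\ref{P:threshold} we have
    $hx=x/2$. The operations $\varphi_1(x,z)=x/4+z/2$ and
    $\varphi_2(x,z)=3x/8+z/2$ on $[0,1]$ are nonexpansive and satisfy the
    three new equations.

  \item Consider a coherent model on a connected poset. If $b\geq 0$, then
    $0=\delta(0,0)\leq\delta(0,b)\leq\delta(b,b)=0$, and dually for
    $b\leq 0$. Thus $hb=0$ whenever $b$ is comparable with $0$. Choose a
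    sequence $0=b_0,b_1,\dots,b_k=1$, $k\geq 1$, of consecutively comparable
    elements. Since $h$ is monotone and $hb_1=0$, the elements
    $hb_1,\dots,hb_k$ form such a sequence from $0$ to $h1$, with one step
    fewer. By iteration, $h^k1=0$.

    If $h^2x=0$, then
    \[
      0=\varphi_1(x,0)=\varphi_1(x,h^2x)=\varphi_2(x,0)=\varphi_2(x,h^2x)=hx.
    \]
    Hence $h^k1=0$ implies $h1=0$. The equations of $\E_{1,2}$ now give
    $x=f_1(0,x,y)=f_2(0,x,y)=y$ for all $x,y$.\qedhere
  \end{enumerate}
\end{proof}

\begin{corollary}\label{C:HP}
  There is an equation between two pure closed $\lambda$-terms which is
  consistent with the $\lambda\beta$-calculus and fails in every nontrivial
  $\lambda$-algebra on a connected poset with monotone application. In
  particular, it has no nontrivial ordered model with a least element.
\end{corollary}

\noindent Indeed, apply Corollary~\ref{C:pure} to the seven equations of
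$\E_*$, abstract their variables, and combine them into one equation by
tupling. A $\lambda$-algebra with monotone application which satisfies it is
a coherent model of $\E_*$.

\begin{definition}
  A class $\mathcal K$ of metric spaces, respectively posets, \emph{detects
  recursion} if the following holds for every $\E$: the theory $\E$ is
  consistent with recursion iff it has a nontrivial quantitative,
  respectively coherent, model on a member of $\mathcal K$. A monad on $\Met$
  or $\Pos$ detects recursion if the class of carriers of its algebras does.
\end{definition}

\begin{notation}
  Consider the variety of quantitative algebras with a ternary operation
  $\cond$ and constants $\gamma_t$, $t\in[0,1]$, subject to
  \[
    \cond(\gamma_0,x,y)=x,\qquad\cond(\gamma_1,x,y)=y,\qquad
    d(\gamma_s,\gamma_t)\leq|s-t|.
  \]
  Every variety of quantitative algebras is concretely isomorphic to the
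  category of algebras for its free-algebra monad on $\Met$, and that monad
  is enriched and finitary~\cite{MPP16,Ada26}. We denote the monad of the
  above variety by $\mathbb I$.
\end{notation}

\begin{theorem}\label{T:detect}
  The monad $\mathbb I$ on $\Met$ detects recursion. No class of posets, and
  hence no monad on $\Pos$, detects recursion, even if only finite theories
  are considered.
\end{theorem}
\begin{proof}
  \begin{enumerate}
  \item The carrier of an $\mathbb I$-algebra is contractible by
    $c_t(x)=\cond(\gamma_t,x,\gamma_0)$. Conversely, the model constructed in
    Proposition~\ref{P:metric} is an $\mathbb I$-algebra. So the first claim
    follows from Theorem~\ref{T:main}.

  \item Let $\mathcal K$ be a class of posets. If all its members are
    connected, then $\E_*$ is consistent with recursion but has no nontrivial
    coherent model on a member of $\mathcal K$, by
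    Proposition~\ref{P:star}.

    Otherwise some member has elements $0$ and $1$ in different connected
    components. Put $\delta(x,y)=0$ if $x$ and $y$ lie in the same component,
    and $\delta(x,y)=1$ otherwise. Put $f_1(z,x,y)=x$ if $z$ lies in the
    component of $0$, and $f_1(z,x,y)=y$ otherwise. These operations are
    monotone and form a nontrivial model of $\E_{1,1}$. But $\E_{1,1}$ is not
    consistent with recursion, by Proposition~\ref{P:threshold}.\qedhere
  \end{enumerate}
\end{proof}

\section{Conclusion and Future Work}

We have shown that shortening of paths is the only obstruction to combining
an equational theory with recursion, and that it is the same obstruction for
first-order programs, combinatory logic and the $\lambda\beta$-calculus. For
the two base categories this means that
\begin{enumerate}
\item the finitary monads on $\Set$ consistent with recursion are precisely
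  those with a nontrivial contractible quantitative algebra, and
\item they cannot be described by the existence of coherent algebras on any
  class of posets.
\end{enumerate}

Our construction does not validate the $\eta$-rule, because an
$\eta$-expansion inserts an additional use of the deformation. We do not know
whether consistency of an equational theory with $\lambda\beta$ implies its
consistency with $\lambda\beta\eta$. Further, Theorem~\ref{T:cons} bounds the
set of $\Sigma$-equations that recursion adds to a consistent theory, but we
have not determined that set.

Finally, the theories tested here are equational. One can ask which
inequational theories, and more generally which varieties in context
of~\cite{AFMS21}, are consistent with monotone recursion. The program in
Proposition~\ref{P:shortcut} uses its two arguments in both orders, so its
proof does not carry over to inequations.

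\begin{thebibliography}{99}

\bibitem{Ada26}
J.~Ad\'amek.
\newblock Strongly finitary metric monads are too strong.
\newblock arXiv:2601.03180, 2026.

\bibitem{AFMS21}
J.~Ad\'amek, C.~Ford, S.~Milius, and L.~Schr\"oder.
\newblock Finitary monads on the category of posets.
\newblock {\em Math.\ Structures Comput.\ Sci.}, 31:799--821, 2021.

\bibitem{AR89}
P.~America and J.~Rutten.
\newblock Solving reflexive domain equations in a category of complete metric
  spaces.
\newblock {\em J.\ Comput.\ System Sci.}, 39:343--375, 1989.

\bibitem{AM01}
A.~Appel and D.~McAllester.
\newblock An indexed model of recursive types for foundational proof-carrying
  code.
\newblock {\em ACM Trans.\ Program.\ Lang.\ Syst.}, 23:657--683, 2001.

\bibitem{BB79}
J.~Baeten and B.~Boerboom.
\newblock $\Omega$ can be anything it should not be.
\newblock {\em Indag.\ Math.}, 41:111--120, 1979.

\bibitem{Bar84}
H.~Barendregt.
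\newblock {\em The Lambda Calculus: Its Syntax and Semantics}.
\newblock North-Holland, revised edition, 1984.

\bibitem{BT88}
V.~Breazu-Tannen.
\newblock Combining algebra and higher-order types.
\newblock In {\em Proc.\ LICS 1988}, pp.~82--90. IEEE, 1988.

\bibitem{CS13}
A.~Carraro and A.~Salibra.
\newblock Ordered models of the lambda calculus.
\newblock {\em Log.\ Methods Comput.\ Sci.}, 9(4:21):1--29, 2013.

\bibitem{DHLP22}
U.~Dal~Lago, F.~Honsell, M.~Lenisa, and P.~Pistone.
\newblock On quantitative algebraic higher-order theories.
\newblock In {\em Proc.\ FSCD 2022}. arXiv:2204.13654.

\bibitem{FMS21}
C.~Ford, S.~Milius, and L.~Schr\"oder.
\newblock Monads on categories of relational structures.
\newblock In {\em Proc.\ CALCO 2021}. arXiv:2107.03880.

\bibitem{HM73}
J.~Hagemann and A.~Mitschke.
\newblock On $n$-permutable congruences.
\newblock {\em Algebra Universalis}, 3:8--12, 1973.

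\bibitem{HP09}
F.~Honsell and G.~Plotkin.
\newblock On the completeness of order-theoretic models of the
  $\lambda$-calculus.
\newblock {\em Inform.\ and Comput.}, 207:583--594, 2009.

\bibitem{Hyl76}
J.~M.~E. Hyland.
\newblock A syntactic characterization of the equality in some models for the
  lambda calculus.
\newblock {\em J.\ London Math.\ Soc.\ (2)}, 12:361--370, 1976.

\bibitem{Klo80}
J.~W. Klop.
\newblock {\em Combinatory Reduction Systems}.
\newblock PhD thesis, Utrecht University, 1980.

\bibitem{MPP16}
R.~Mardare, P.~Panangaden, and G.~Plotkin.
\newblock Quantitative algebraic reasoning.
\newblock In {\em Proc.\ LICS 2016}, pp.~700--709. ACM, 2016.

\bibitem{MPP21}
R.~Mardare, P.~Panangaden, and G.~Plotkin.
\newblock Fixed-points for quantitative equational logics.
\newblock In {\em Proc.\ LICS 2021}. arXiv:2106.15932.

\bibitem{Sal03}
A.~Salibra.
\newblock Topological incompleteness and order incompleteness of the lambda
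  calculus.
\newblock {\em ACM Trans.\ Comput.\ Log.}, 4:379--401, 2003.

\bibitem{Sco72}
D.~Scott.
\newblock Continuous lattices.
\newblock In {\em Toposes, Algebraic Geometry and Logic}, vol.~274 of {\em
  Lecture Notes Math.}, pp.~97--136. Springer, 1972.

\bibitem{Sel03}
P.~Selinger.
\newblock Order-incompleteness and finite lambda reduction models.
\newblock {\em Theoret.\ Comput.\ Sci.}, 309:43--63, 2003.

\bibitem{SP82}
M.~Smyth and G.~Plotkin.
\newblock The category-theoretic solution of recursive domain equations.
\newblock {\em SIAM J.\ Comput.}, 11:761--783, 1982.

\bibitem{Vau09}
L.~Vaux.
\newblock The algebraic lambda calculus.
\newblock {\em Math.\ Structures Comput.\ Sci.}, 19:1029--1059, 2009.

\bibitem{Wad76}
C.~Wadsworth.
\newblock The relation between computational and denotational properties for
  Scott's $D_\infty$-models of the lambda-calculus.
\newblock {\em SIAM J.\ Comput.}, 5:488--521, 1976.

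\end{thebibliography}

\end{document}
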